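# The influence of the seed in nonlinear preferential attachment trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tree grows from a finite seed by attaching each new vertex to a vertex of degree $k$ with probability proportional to $f(k)$. Does the large unlabelled tree remember its seed? This was known for affine $f$. We prove it for $f(k)=k^\alpha$ with any real $\alpha$, and for every positive $f$ of at most linear growth, with no regularity assumption. We also show that it is false in general: for $f(k)=k\log^\beta(k+1)$ with $\beta>1$, every seed is forgotten.

## 1. Introduction

Fix $f:\{1,2,\dots\}\to(0,\infty)$ and a tree $S$ with $m\ge2$ vertices. Put $T_m=S$. Obtain $T_{n+1}$ by attaching a leaf to $v\in T_n$ with probability $f(\deg v)/Z(T_n)$, where $Z(T)=\sum_{v\in T}f(\deg v)$. Let $\mathcal L_n^S$ be the law of the isomorphism class of the unrooted tree $T_n$, and set
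$$\delta_f(S,S')=\lim_{n\to\infty}d_{TV}(\mathcal L_n^S,\mathcal L_n^{S'}).$$
The limit exists by monotonicity.

**Previous results.** Bubeck, Mossel and Rácz [5] conjectured that, for $f(k)=k$, one has $\delta_f(S,S')>0$ for all non-isomorphic seeds with at least three vertices. They proved this for seeds with different degree sequences, and Curien, Duquesne, Kortchemski and Manolescu [6] proved it in full. Bubeck, Eldan, Mossel and Rácz [4] proved the same for $f\equiv1$, and Marchand and Manolescu [9] for $f(k)=k+a$, $a>-1$.

To my knowledge these are the only cases settled so far. In all of them $Z(T)$ depends only on $|T|$, which gives closed moment recursions. Nonlinear rules such as $k^\alpha$ are left open in [4, 5, 9]. Rácz and Bubeck [11, §4.3] also ask whether there is a natural model in which the seed has no influence.

**New results.** Call a signed measure $\mu$ on isomorphism classes of $m$-vertex trees *forgotten* if $\|\sum_S\mu(S)\mathcal L_n^S\|_1\to0$. Put
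$$a_k=\sum_{i\ge k}1/f(i),\qquad T_\infty=\bigcup_nT_n .$$

**Theorem 1.** *Suppose that either*

*(a) $f(k)=O(k)$, or*

*(b) $a_k=O(k^{-\epsilon})$ for some $\epsilon>0$.*

*Then no nonzero $\mu$ is forgotten. Consequently $\delta_f(S,S')>0$ for all non-isomorphic $S,S'$ with at least three vertices. This covers $f(k)=k^\alpha$ for every $\alpha\in\mathbb R$.*

For the consequence, let $|S|\le|S'|=m$ and $\mu=\mathcal L_m^S-\mathcal L_m^{S'}$. This is nonzero even if $|S|<m$, because the maximum degree under $\mathcal L_m^S$ is then not deterministic.

**Theorem 2.** *Suppose that $a_1<\infty$, that (b) fails, and that from every seed $T_\infty$ almost surely has a vertex of infinite degree. Then $\delta_f(S,S')=0$ for all $S,S'$. These hypotheses hold for $f(k)=k\log^\beta(k+1)$ with $\beta>1$.*

Thus (b) is the exact criterion when $a_1<\infty$ and a vertex of infinite degree appears. Some borderline functions, such as $k\log(k+1)$, are covered by neither theorem.

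**Method.** We start from the idea of Banerjee, Bhamidi and Carmichael [3]. They restart the Athreya–Karlin embedding [2] from the tree present at a change point. Each old vertex continues with a degree-shifted birth process, and later statistics are computed from these independent pieces and their Laplace transforms. We treat the seed as the tree at a change point of bounded size.

Laws of large numbers cannot see such a seed, so we apply the decomposition to rare events on which it becomes explicit. Tail events were used to distinguish seeds in [5], and sums over embeddings of a minimal tree in [4, 6].

## 2. The embedding

Put $c=f(1)$. The letters $E,E_i$ denote independent standard exponentials. Constants $C$ may change from line to line.

In continuous time, a vertex of degree $d$ gives birth at rate $f(d)$. The jump chain is $(T_n)$. A vertex of degree $d$ at time $u$ reaches degree $i>d$ at time
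$$\sigma_i=u+\sum_{l=d}^{i-1}E_l/f(l).$$
We write $\mathbb E_{d,u}$ for expectation over this shifted process.

A *planted tree* is a rooted tree whose root has an extra half-edge, counted in its degree. The one-vertex planted tree is $\bullet$. Cutting an edge leaves two planted trees, called *branches*, which evolve independently.

A *statistic* is a nonnegative measurable function of the trajectory that is unchanged by relabelling vertices, translating time, and discarding the trajectory before any given birth.

**Lemma 3.** *If $\mu$ is forgotten and $X$ is a statistic with $\mathbb E_SX<\infty$ on the support of $\mu$, then $\sum_S\mu(S)\mathbb E_SX=0$.*

*Proof.* If $X$ is bounded, $h(S)=\mathbb E_SX$ is a bounded function of the isomorphism class. The strong Markov property gives $h(S)=\int h\,d\mathcal L_n^S$. Let $n\to\infty$. For unbounded $X$, truncate. ∎

In Sections 3 and 4 we suppose that $\mu\neq0$ is forgotten and derive a contradiction. Necessarily $m\ge3$.

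## 3. Proof of Theorem 1(a)

Fix $B$ with $f(k)\le Bk$, and put $p=8B$. The process does not explode. A vertex of degree $d$ has on average at most $d(e^{Bt}-1)$ children in time $t$, so
$$\mathbb E_{d,0}\sum_{i>d}e^{-p\sigma_i}\le d/7. \tag{1}$$

### 3.1 The mass of a branch

We assume no Malthusian parameter, so we need a substitute for the usual martingale limit.

**Lemma 4.** *There is a function $W\in[0,\infty]$ of planted trajectories, the* mass*, with these properties.*

1. *It is unchanged by relabelling or by discarding an initial time interval. Delaying the trajectory by $t$ multiplies it by $e^{-pt}$.*
2. *It is at least the total mass of any family of disjoint descendant subtrees.*
3. *Starting from $\bullet$ at time $0$, $W>0$ a.s. and $\mathbb EW<\infty$.*

*Proof.* Let $Y_j$ be the first time the tree contains a complete binary tree of height $j$ with the same root. Start from $\bullet$ at time $0$, and put $m_j=\mathbb Ee^{-pY_j}$ and $U_j=e^{-pY_j}/m_j$.

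Choose $t_1$ so that a vertex has three children by age $t_1$ with probability at least $0.99$. Since $0.99(3\cdot0.9^2-2\cdot0.9^3)>0.9$, induction gives $\mathbb P(Y_j\le jt_1)\ge0.9$. Hence $m_j\ge0.9e^{-pjt_1}$.

Put $x_i=e^{-p\sigma_i}$ for $i\ge2$, and $\bar x=\sum x_i$. Then $e^{-pY_{j+1}}/m_j$ is the second largest of the numbers $z_i=x_iU_j^{(i)}$, where the $U_j^{(i)}$ are independent copies of $U_j$. The second largest is at most $\sum_i\min(z_i,\sum_{l\ne i}z_l)$. By Jensen's inequality,
$$m_{j+1}/m_j\le\mathbb E\sum_i\min(x_iU_j^{(i)},\bar x).$$
Given $(x_l)$, the $i$th term has mean at most $x_i$. If $U_j\to0$ in probability, this conditional mean also tends to $0$. Then (1) and dominated convergence give $m_{j+1}/m_j\to0$, contradicting the lower bound on $m_j$.

So $\mathbb E\min(U_j,1)$ is bounded away from $0$ along a subsequence. Komlós' theorem [8] says that an $L^1$-bounded sequence has a subsequence whose Cesàro means converge a.s. Take such a further subsequence $(j_l)$, and define for any planted trajectory
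$$V=\liminf_{n\to\infty}\frac1n\sum_{l\le n}e^{-pY_{j_l}}/m_{j_l}.$$
Fatou's lemma gives $\mathbb EV\le1$. Concavity and bounded convergence give $\mathbb E\min(V,1)>0$.

Let $W=\sum_xV_x$, where $V_x$ is $V$ applied to the descendant subtree of $x$. Properties 1 and 2 are immediate. By (1), $\mathbb EW\le\sum_{n\ge0}7^{-n}$. The root has infinitely many children with independent subtrees, so $W>0$ a.s. ∎

For the planted process started from $R$ at time $t$, put
$$G_R(t)=\mathbb E e^{-W},\qquad H_R(t)=\mathbb E[e^{-W}(1-e^{-W})].$$
Write $G=G_\bullet$, $H=H_\bullet$ and $\theta=H/G\in(0,1)$. The function $G$ increases from $0$ to $1$. Put
$$b(t)=\big(\mathbb E\,G(t+E/f_*)\big)^{1/2},\qquad f_*=\min(f(1),f(2)).$$

**Lemma 5.**

1. *$G_R\le G\,b^{|R|-1}$. Also $b(-\infty)=0$ and $1-b(t)\ge C^{-1}e^{-pt_+}$.*
2. *As $t\downarrow-\infty$, $e^{-ct}G(t)\uparrow\kappa\in(0,\infty)$ and $\theta(t)\to\vartheta:=1-2^{-c/p}$.*
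3. *$H(t)\asymp\min(e^{ct},e^{-pt})$, and $1-G(t)\asymp e^{-pt}$ for $t\ge0$.*
4. *For $F\in\{G,H\}$ we have $F'/F\le c$ everywhere. There are $t_0\le0$ and $\rho>0$ such that $F'/F\ge c(1-e^{\rho(t-t_0)})$ for $t\le t_0$.*

*Proof.* The estimates in 3 for $t\geq0$ follow from Lemma 4(1) and (3). They give the bound on $1-b$.

More than half the vertices of $R$ have degree at most $2$. Choose one childless vertex. Apply Lemma 4(2) to its subtree and to the subtree of the next child of each other vertex of degree at most $2$. These subtrees are independent, which proves 1.

Let $e$ be the two-vertex planted tree. Conditioning on the first birth gives
$$G'=c(G-G_e),\qquad H'=c(H-H_e),\qquad 0\le H_e\le G_e\le bG.$$
Thus $c(1-b)\le G'/G\le c$. So $G$, and hence $b$, decays exponentially at $-\infty$. Integrating $G'/G$ now gives the finite limit $\kappa$. Since $H(t)=G(t)-G(t-p^{-1}\log2)$, the rest of 2 and 3 follows. Finally $H'/H\ge c(1-b/\theta)$ gives 4. ∎

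### 3.2 One vertex with many small branches

Let $e_N$ be the $N$th elementary symmetric function. Give $\sigma_1$ Lebesgue measure on $\mathbb R$, and let the gaps $\sigma_{i+1}-\sigma_i$ be independent exponentials of rates $f(i)$. Under this measure each $\sigma_i$ is Lebesgue distributed and independent of the gaps. Weight the measure by
$$\prod_{i\ge1}G(\sigma_i)\;e_N\big(\theta(\sigma_1),\theta(\sigma_2),\dots\big).$$
Call the total mass $\mathcal Z_N$ and the normalised measure $\nu_N$. Take $N=2n$ large and put
$$r_i=f(i)+ci,\qquad u_N=-\sum_{i<n}1/r_i,\qquad \hat\sigma_i=\sigma_i-u_N,$$
$$\chi(t)=e^{-4Bt_+},\qquad \Xi_d=1+\sum_{i>d}\chi(\hat\sigma_i).$$
Note that $ci<r_i\le2Bi$, so $u_N\to-\infty$.

**Lemma 6.** *We have $0<\mathcal Z_N<\infty$. For fixed $d\geq1$ and $q>-\min_{i\ge d}r_i$, the moment $\mathbb E_{\nu_N}e^{q\hat\sigma_d}$ stays bounded as $N\to\infty$. So does every moment of $\Xi_0$.*

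*Proof. Step 1: coarse bounds.* Put $\Pi=\prod_{i<N}f(i)$. On $\{0<\sigma_1<\dots<\sigma_N<1\}$ the unweighted density of $(\sigma_1,\dots,\sigma_N)$ is at least $\Pi e^{-BN}$. Given these times, Jensen's inequality, (1) and Lemma 5(3) give $\mathbb E\prod_{i>N}G(\sigma_i)\ge e^{-CN}$. Keeping only the first term of $e_N$, we obtain
$$\mathcal Z_N\ge C^{-N}\Pi/N!. \tag{2}$$

Put $L=\sum_i\chi(\sigma_i)$, and fix $\lambda\in(0,1/10]$ with $G(0)e^{3\lambda}\le1$. Since $\theta\le C\chi^2$ and $\chi$ is nonincreasing,
$$e_N(\theta(\sigma_1),\dots)\le C^N\frac{L^N}{N!}\prod_{i\le N}\chi(\sigma_i)\le (C/\lambda)^Ne^{\lambda L}\prod_{i\le N}\chi(\sigma_i).$$
For $t\ge\sigma_N$ let $d(t)=\#\{i:\sigma_i\le t\}$ and
$$M_t=e^{\lambda d(t)\chi(t)}\prod_{N<i\le d(t)}G(\sigma_i)e^{2\lambda\chi(\sigma_i)}.$$
Under the unweighted law, the drift of $M$ divided by $M$ is $\lambda d\chi'+f(d)(Ge^{3\lambda\chi}-1)$. For $t<0$ this is nonpositive by the choice of $\lambda$. For $t>0$ it is nonpositive because $e^{3x}-1\le4x$ on $[0,1/10]$. So $M$ is a supermartingale, and
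$$\mathbb E_{N,\sigma_N}\prod_{i>N}G(\sigma_i)e^{2\lambda\chi(\sigma_i)}\le e^{\lambda N}.$$
The density of $(\sigma_1,\dots,\sigma_N)$ is at most $\Pi$, and $G(t)\chi(t)e^{c|t|/2}$ is integrable. Integrating over ordered times and dividing by (2) gives
$$\mathbb E_{\nu_N}\exp\Big(\frac c2\sum_{i\le N}|\sigma_i|+\lambda L\Big)\le C^N .$$
Now $\sum_{i\le N}|\sigma_i|\ge n|\sigma_n|$. By Jensen's inequality, for fixed $q$ and $k$,
$$\mathbb E_{\nu_N}e^{q|\sigma_n|}=O(1),\qquad \|L\|_k=O(N). \tag{3}$$

*Step 2: going backwards from $\sigma_n$.* Expand $e_N$ as a sum over $N$-sets of indices and condition on the set. The weight becomes $\prod_l F_l(\sigma_l)$ with each $F_l\in\{G,H\}$. Given also $(\sigma_l)_{l>i}$, the density of $\sigma_i$ on $(-\infty,\sigma_{i+1})$ is proportional to
$$D(t)=e^{f(i)t}\,\mathbb E\prod_{l\le i}F_l\Big(t-\sum_{j=l}^{i-1}E_j/f(j)\Big).$$
Define $\psi$ by $\psi(t_0)=0$ and $\psi'(t)=(1-e^{\rho(t-t_0)})_+$. Then $\psi'$ is nonincreasing and $\psi(t)-\min(t,0)$ is bounded. Lemma 5(4) gives
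$$r_i\psi'(t)\le D(t)\Big/\int_{-\infty}^tD\le r_i .$$
Hence, conditionally and in the stochastic order,
$$\sigma_{i+1}-\sigma_i\succeq E_i/r_i,\qquad \psi(\sigma_{i+1})-\psi(\sigma_i)\preceq E_i/r_i. \tag{4}$$
For $d<n$ put $\Delta_d=\sum_{l<d}1/r_l-\sum_{l=d}^{n-1}(E_l-1)/r_l$. Summing (4) gives, conditionally on $\sigma_n$,
$$\Delta_d-|\sigma_n|-C\preceq\hat\sigma_d\preceq\Delta_d+\sigma_n .$$
Since $\sum r_l^{-2}<\infty$, (3) gives the claimed exponential moments.

For fixed $k$, the lower bound also gives
$$\|\chi(\hat\sigma_i)\|_k\le C\exp\Big(-4B\sum_{l<i}1/r_l\Big)\le Ci^{-2},\qquad 4Bk/c<i<n.$$
Finally, $\sum_{i\ge n}\chi(\hat\sigma_i)\le Le^{4B(|\sigma_n|+u_N)}\le n^{-2}Le^{4B|\sigma_n|}$. By (3), the moments of $\Xi_0$ are bounded. ∎

Pass to a subsequence of $N$ along which every $\hat\sigma_d$ converges in law, to $\pi_d$ say. Since $\psi'(-\infty)=1$, (4) shows that $\pi_d$ is the convolution of $\pi_{d+1}$ with the law of $-E/r_d$. So $\pi_d$ has density
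$$\pi_d(t)=\int_t^\infty r_de^{-r_d(s-t)}\pi_{d+1}(ds). \tag{5}$$

Put $\varepsilon_N=\kappa e^{cu_N}$. By Lemma 5,
$$G(u_N+t)\le\varepsilon_Ne^{ct},\qquad \varepsilon_N/H(u_N+t)\le C\max(e^{-ct},e^{pt}). \tag{6}$$
For $z\in[0,1]^d$ define
$$\omega(z)=\prod_{i>d}G(\sigma_i)\;e_N\big(z_1,\dots,z_d,\theta(\sigma_{d+1}),\dots\big).$$
The function $e_N$ is affine in each argument, with nonnegative coefficients. We will use the following consequence.

(∗) Replacing an argument $y\in(0,1]$ by any number in $[0,1]$ multiplies $e_N$ by at most $1/y$.

**Lemma 7.** *Fix $d,k\ge1$ and $q>0$, and put $\gamma_d=\min(c,f(d))$. Uniformly in $z$, $t$ and large $N$,*
$$\varepsilon_N^d\mathcal Z_N^{-1}\,\mathbb E_{d,u_N+t}[\omega(z)\Xi_d^k]\le C\min(e^{\gamma_dt},e^{-qt}). \tag{7}$$
*There is $C_d>0$ such that, for each $t$ and whenever $z_N\to(\vartheta,\dots,\vartheta)$,*
$$\varepsilon_N^d\mathcal Z_N^{-1}\,\mathbb E_{d,u_N+t}\,\omega(z_N)\to C_de^{-cdt}\pi_d(t). \tag{8}$$

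*Proof.* Condition on $\sigma_{d+1}$. For a nonnegative function $\Phi$ of $(\sigma_i)_{i>d}$,
$$\varepsilon_N^d\mathcal Z_N^{-1}\mathbb E_{d,u_N+t}[\omega(z)\Phi]=\mathbb E_{\nu_N}\big[\mathbf 1_{\{\hat\sigma_{d+1}>t\}}f(d)e^{-f(d)(\hat\sigma_{d+1}-t)}\,\Gamma\,\Phi\big],$$
where
$$\Gamma=\frac{\varepsilon_N^d\,\omega(z)}{\mathbb E'\big[\prod_{l\le d}G(\sigma_l)\;\omega(\theta(\sigma_1),\dots,\theta(\sigma_d))\big]}.$$
Here $\mathbb E'$ averages over the first $d$ unweighted gaps, with $(\sigma_i)_{i>d}$ fixed.

By (∗), the inequality $H(s-x)\ge e^{-cx}H(s)$ for $x\geq0$, and (6),
$$\Gamma\le C\big(\varepsilon_N/H(\sigma_{d+1})\big)^d\le C\max(e^{-cd\hat\sigma_{d+1}},e^{pd\hat\sigma_{d+1}}).$$
For $t\le0$, replace $f(d)$ in the exponent by $\gamma_d$. Lemma 6 and Hölder's inequality then give (7), because $\gamma_d+cd\le c(d+1)<\min_{i>d}r_i$. For $t>0$, bound the indicator times the exponential by $e^{q(\hat\sigma_{d+1}-t)}$ instead.

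For $z=z_N$, Lemma 5(2) shows that $\Gamma e^{cd\hat\sigma_{d+1}}\to\prod_{l\le d}r_l/f(l)$, uniformly when $\hat\sigma_{d+1}$ lies in a compact set. Lemma 6 supplies uniform integrability, and $\pi_{d+1}$ has no atoms. So (5) gives (8). ∎

### 3.3 The statistic

Let $S^\circ$ denote $S$ with its leaves removed. Choose $S_0$ in the support of $\mu$ with $|S_0^\circ|$ minimal. Put $\tau=S_0^\circ$ and $k_v=\deg_\tau v$, and fix $s\in\mathbb R^\tau$.

For an embedding (an injective homomorphism) $\varphi:\tau\to T_\infty$, let $W_{v,1},W_{v,2},\dots$ be the masses of the components of $T_\infty\setminus\varphi(\tau)$ attached to $\varphi(v)$. Define
$$\Psi_v(w_1,w_2,\dots)=e^{-\sum_i w_i}\,e_N(\underbrace{\vartheta,\dots,\vartheta}_{k_v},1-e^{-w_1},1-e^{-w_2},\dots),$$
with value $0$ if $\sum w_i=\infty$. Set
$$X_N=\int_{\mathbb R}\sum_\varphi\prod_{v\in\tau}\Psi_v\big((e^{-p(u+s_v)}W_{v,i})_i\big)\,du .$$
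By Lemma 4(1), $X_N$ is a statistic.

Put $\Lambda=\mathcal Z_N\varepsilon_N^{-2}$ and $g_{v,j}(t)=C_{k_v+j}\,e^{-ck_vt}\pi_{k_v+j}(t)$.

**Proposition 8.** *For $S$ in the support of $\mu$,*
$$\frac{\mathbb E_SX_N}{\Lambda^{|\tau|}\varepsilon_N^2}\longrightarrow\sum_{\varphi:\tau\cong S^\circ}\int_{\mathbb R}\prod_{v\in\tau}g_{v,\ell_v}(t+s_v)\,dt,$$
*where $\ell_v$ is the number of leaves of $S$ adjacent to $\varphi(v)$.*

*Proof.* Regard $u=u_N+t$ as the starting time of the process. Times at $\varphi(v)$ are read with offset $s_v$, which in upper bounds only changes constants. Averaging over a branch that equals $R$ at (offset) time $y$ produces a factor $G_R(y)$. It also replaces the corresponding argument of $e_N$ by $H_R(y)/G_R(y)\in[0,1]$.

*Vertices outside the seed.* Let $\tau'$ be a component of $\tau$ minus an edge, and let $w$ be the endpoint of that edge in $\tau'$. Consider the embeddings of $\tau'$ that send $w$ to a given vertex born at time $u_N+t$, and the rest of $\tau'$ to its descendants. Let $U_{\tau'}(t)$ be the expected sum of $\prod_{v\in\tau'}\Psi_v$ over these embeddings. We claim that for every $q>0$,
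$$U_{\tau'}(t)\le C\Lambda^{|\tau'|}\varepsilon_N\min(e^{ct},e^{-qt}). \tag{9}$$

Use induction on $|\tau'|$. Suppose a child subtree $\tau''$ of $w$ is placed at the birth $\sigma_i$. In $\omega$, this replaces the factor $G(\sigma_i)$ by $U_{\tau''}(\hat\sigma_i)$, and the argument $\theta(\sigma_i)$ by $\vartheta$. By (∗), (6) and the induction hypothesis with $q=2p$, it multiplies $\omega$ by at most
$$U_{\tau''}(\hat\sigma_i)/H(\sigma_i)\le C\Lambda^{|\tau''|}\chi(\hat\sigma_i).$$
Summing over all placements gives $U_{\tau'}(t)\le C\Lambda^{|\tau'|-1}\mathbb E_{1,u_N+t}[\omega(1)\Xi_1^{|\tau|}]$. Now (7) proves (9).

The same proof gives (9) for $\tau'=\tau$ rooted at any $w$, provided the branch containing the parent of $\varphi(w)$ is given factor $1$ and any argument in $[0,1]$.

*Embeddings that miss the seed.* Suppose the oldest vertex of $\varphi(\tau)$ is the $(j+1)$st vertex of the process, where $j\ge m$. After integration over $u$, its birth time $u_N+t$ is Lebesgue distributed and independent of the jump chain. At that time the branch containing its parent has $j$ vertices. By Lemma 5(1) and (6), the factors of this branch sum over $j$ to at most
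$$\frac{Gb}{1-b}(u_N+t+s_w)\le C\varepsilon_Ne^{ct+pt_+}\,b(u_N+t+s_w).$$
Multiply by (9) with $q$ large, and integrate over $t$. Since $b(-\infty)=0$, the total is $o(\Lambda^{|\tau|}\varepsilon_N^2)$.

*Embeddings that meet the seed.* Fix the subtree $A=\varphi^{-1}(S)$ and the map $\varphi|_A$. There are finitely many choices. For $v\in A$, the degree of $\varphi(v)$ in $S$ is $d_v=\deg_Av+\ell_v$, where $\ell_v$ counts the adjacent components of $S\setminus\varphi(A)$.

Each such component contributes at most $C\varepsilon_Ne^{ct}$. Treat the subtrees of $\tau\setminus A$ as in the induction, and apply (7) at each $v\in A$. The integrand is at most an integrable function of $t$, independent of $N$, times
$$\Lambda^{|\tau|-|A|}\prod_{v\in A}\mathcal Z_N\varepsilon_N^{\ell_v-d_v}=\Lambda^{|\tau|}\varepsilon_N^2 .$$
If some component has more than one vertex, Lemma 5(1) gives an extra factor $b(u_N+t+s_v)\to0$. Such terms are negligible.

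Otherwise $S^\circ\subseteq\varphi(A)$. Minimality of $|\tau|$ then forces $A=\tau$ and $\varphi(\tau)=S^\circ$. In this case the integrand is exactly
$$\prod_vG(u_N+t+s_v)^{\ell_v}\;\mathbb E_{k_v+\ell_v,\,u_N+t+s_v}\,\omega(z_v),$$
where each entry of $z_v$ is $\vartheta$ or $\theta(u_N+t+s_v)$. Lemma 5(2), (8) and dominated convergence finish the proof. ∎

### 3.4 Linear independence

If $|\tau|=1$, only the star $S_0$ has a nonzero limit in Proposition 8. This contradicts Lemma 3. So let $|\tau|\ge2$.

The vector $\ell=(\ell_v)$ determines $S$ up to isomorphism, so terms from different seeds have different $\ell$. By Lemma 3 there are coefficients $\mu_\ell$, not all zero, such that
$$\sum_{|\ell|=m-|\tau|}\mu_\ell\int\prod_vg_{v,\ell_v}(t+s_v)\,dt=0\qquad\text{for all }s. \tag{10}$$
The functions $g_{v,j}$ are integrable by Lemma 6. For imaginary $z$ put $\hat g(z)=\int e^{-zt}g(t)\,dt$. By (5), $\hat g_{v,j}$ is a positive multiple of $\hat g_{v,0}P_{v,j}$, where
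$$P_{v,j}(z)=\prod_{i=0}^{j-1}(\rho_{v,i}-z),\qquad \rho_{v,i}=f(k_v+i)+ci>0 .$$
Fix $o\in\tau$, set $s_o=0$, and take the Fourier transform of (10) in the other variables. Near the origin we may divide by $\prod_v\hat g_{v,0}$. After absorbing positive constants into $\mu_\ell$, we get the polynomial identity
$$\sum_\ell\mu_\ell\,P_{o,\ell_o}\Big(-\sum_{v\ne o}z_v\Big)\prod_{v\ne o}P_{v,\ell_v}(z_v)=0 .$$

Choose $\ell$ with $\mu_\ell\ne0$ and $(\ell_v)_{v\ne o}$ coordinatewise minimal. Reduce modulo the polynomials $P_{v,\ell_v+1}(z_v)$, $v\ne o$. Every other term vanishes, and what remains is
$$\mu_\ell\,P_{o,\ell_o}\Big(-\sum_{v\ne o}\rho_{v,\ell_v}\Big)\prod_{v\ne o}P_{v,\ell_v}(z_v).$$
The middle factor is positive. The product has degree $\ell_v$ in $z_v$, so it is nonzero in the quotient ring. This contradiction proves Theorem 1(a). ∎

## 4. Proof of Theorem 1(b)

### 4.1 The explosive process

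For now assume only $a_1<\infty$. Define the birth times of all potential descendants of the seed, including those born after explosion. Then $T_\infty$ consists of the vertices born before the explosion time $\zeta$.

For a vertex $x$ put $\eta_x=\lim_i\sigma_i<\infty$. The time left when $x$ reaches degree $i$ is
$$A_i=\sum_{l\ge i}E_l/f(l),\qquad a_i^j\le\mathbb EA_i^j\le j!\,a_i^j. \tag{11}$$
The moment bounds follow from Jensen's and Minkowski's inequalities.

Call $x$ the *hub* if it has infinite degree in $T_\infty$. Equivalently $\eta_x=\zeta$: for each $s>0$, only finitely many vertices are born before $\eta_x-s$. Since each $A_i$ has a density, the $\eta_x$ are a.s. distinct, and a.s. no branch at $x$ explodes exactly at $\eta_x$. So there is at most one hub, and its branches in $T_\infty$ are finite.

Now assume (b), and fix an integer $j_0$ with $\sum_ia_i^{j_0}<\infty$.

Start a planted process from $\bullet$ at time $0$. Even conditionally on its jump chain, it has $j_0$ births by time $a$ with probability at most $Ca^{j_0}$. Given the root's gaps, the root is therefore the hub with probability at least
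$$\prod_{i\ge2}\max(e^{-cA_i},1-CA_i^{j_0}),$$
which is a.s. positive by (11). Also $\eta_{\rm root}$ can be arbitrarily small, and the hub event does not depend on the first gap. Convolving with that gap gives
$$\mathbb P(\text{root is the hub},\ \eta_{\rm root}\in da)=e^{-ca}\gamma(a)\,da, \tag{12}$$
where $\gamma$ is nondecreasing and $0<\gamma(a)\le ce^{ca}$ for $a>0$.

### 4.2 The statistic

Choose $S_0$ in the support of $\mu$ with the least number of leaves, say $k$. If $k=2$, put $K=S_0$. If $k\ge3$, let $K$ be the smallest subtree of $S_0$ containing all vertices of degree at least $3$ and all their neighbours. In both cases $K$ has $k$ leaves.

Let $K(\ell)$ be obtained by extending the $i$th leaf of $K$ by a path of $\ell_i$ new vertices. Then $S_0\cong K(\ell)$ for some $\ell$ with $|\ell|=r:=m-|K|$.

Fix positive $x_1,\dots,x_k$ with sum $1$. Let $Q=K(D)$, where $|D|=n\to\infty$ and $D_i/n\to x_i$. Let $o$ be the endpoint of the first path. Let $X$ count the embeddings $\varphi:Q\to T_\infty$ for which $\varphi(o)$ is the hub and every other vertex keeps its degree from $Q$.

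*Main terms: embeddings with $S\subseteq\varphi(Q-o)$.* Growth histories from $K$ to $Q$ correspond to words with $D_i$ letters $i$. After $j$ steps the total rate is $Z_j=Z(K)+jf(2)$. So each word has jump-chain probability $\Pi_n=\prod_{j<n}c/Z_j$.

Let $J$ be the position of the last letter $1$, which is the step creating $o$. By (12), requiring $o$ to become the hub at age $a$ replaces its no-birth factor $e^{-ca}$ by $e^{-ca}\gamma(a)\,da$. Integrating over the holding times, a word contributes
$$\Pi_nZ_n^{-1}w_J,\qquad w_J=\mathbb E\,\gamma\Big(\sum_{j=J}^nE_j/Z_j\Big).$$
Let $\Sigma_n$ be the sum of these contributions over all words.

Since $Z_j\ge2c+jf(2)$, we have $w_J\le c\prod_{j\le n}Z_j/(Z_j-c)\le n^C$. For fixed small $\epsilon>0$, $w_J$ is bounded away from $0$ on $\{J\le(1-\epsilon)n\}$. The proportion of words in this set is
$$\binom{\lfloor(1-\epsilon)n\rfloor}{D_1}\Big/\binom n{D_1}=e^{-n(I(\epsilon)+o(1))},$$
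where $I(\epsilon)>0$ and $I(0+)=0$. Therefore
$$\Sigma_n=e^{o(n)}\,\Pi_n\binom n{D_1,\dots,D_k}. \tag{13}$$
It also follows that $J/n\to1$ in probability when words are weighted by $w_J$.

Given the word from position $J$ onwards, the earlier letters are in uniform order. So a fixed prefix with letter counts $\ell$ has weighted probability tending to $x^\ell=\prod_i x_i^{\ell_i}$. Hence a seed identified with $K(\ell)\subset Q$, where $|\ell|=r$, contributes
$$\Pi_r^{-1}\Sigma_n\,(x^\ell+o(1)). \tag{14}$$

*The other terms are $o(\Sigma_n)$.* Let $P_Q$ be the probability that the planted jump chain from $\bullet$ visits $Q-o$, planted at the neighbour of $o$. Such a history must first traverse the first path, so there are at most $n^C\binom{n-D_1}{D_2,\dots,D_k}$ histories. In each, all but $O(1)$ steps have rate $c$. The total rate at step $j$ is $jf(2)+O(1)$, and is at least $c$. So each history has probability at most $n^C\Pi_n$. By (13),
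$$P_Q/\Sigma_n\le e^{o(n)}\Big/\binom n{D_1}\to0 .$$
It remains to bound the other terms by $CP_Q$. A given branch at the hub supports at most $k!$ embeddings.

Suppose the seed contains $\varphi(o)$ and meets $\varphi(Q-o)$. Then this branch starts as a planted path with fewer than $m$ vertices. Every history counted by $P_Q$ passes through that path, so these terms total at most $CP_Q$.

In all remaining terms, the branch is born from the hub $y$ at one of its birth times $\sigma_i>0$. Let $B_{y,i}$ be the event that $y$ would be the hub if this child never reproduced. This event contains the event that $y$ is the hub, and it does not depend on the child's own process. Given the gaps of $y$, the branch equals $Q-o$ at age $A_i$ with probability at most $CP_QA_i^{j_0}$. So these terms total at most
$$CP_Q\sum_{y,i}\mathbb E\big[\mathbf 1_{B_{y,i}}A_i^{j_0}\big]. \tag{15}$$

Shortening a gap of $y$ moves no birth earlier relative to $\eta_y$. Thus $B_{y,i}$ is decreasing in the gaps of $y$. Harris' inequality says that increasing functions of independent variables are nonnegatively correlated. Applied conditionally on all other gaps, it gives
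$$\mathbb E\big[\mathbf 1_{B_{y,i}}A_i^{j_0}\big]\le Ca_i^{j_0}\,\mathbb P(B_{y,i}),$$
$$\mathbb P(y\text{ is the hub})\ge\mathbb E\big[\mathbf 1_{B_{y,i}}e^{-cA_i}\big]\ge e^{-ca_1}\,\mathbb P(B_{y,i}).$$
There is at most one hub, so (15) is at most $CP_Q$.

*Conclusion.* If $k=2$, then $Q$ is a path. Only $S_0$ has main terms, and they total at least $\Sigma_n$. This contradicts Lemma 3.

If $k\ge3$, every subtree of $Q$ with at least $k$ leaves contains $K$, so it is some $K(\ell)$. By minimality of $k$, Lemma 3 and (14) give
$$\sum_{|\ell|=r}\mu(K(\ell))\,|\mathrm{Aut}\,K(\ell)|\,x^\ell=0$$
on the open simplex. This polynomial is homogeneous, so all its coefficients vanish. That contradicts $\mu(S_0)\ne0$. ∎

## 5. Proof of Theorem 2

For $f(k)=k^\alpha$ with $\alpha>1$, only finitely many shapes occur infinitely often as branches at the hub [10]. Iyer and Lodewijks [7] found explosive models in which arbitrarily large shapes do. We show that this erases the seed, using a zero–one argument in the spirit of Aldous and Pitman [1].

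### 5.1 Bounded harmonic functions are constant

Suppose $\delta_f(S,S')>0$. Choose sets $\mathcal A_n$ with $\mathcal L_n^S(\mathcal A_n)-\mathcal L_n^{S'}(\mathcal A_n)\ge\delta_f(S,S')$. A pointwise subsequential limit $h$ of the functions $T\mapsto\mathcal L_n^T(\mathcal A_n)$ is bounded and harmonic for the unlabelled chain, and $h(S)\ne h(S')$. We show that $h$ is constant.

Since $a_i$ decreases and (b) fails, $\sum_ia_i^j=\infty$ for every $j$. By (11), the partial sums of $\sum_iA_i^j$ have diverging means and $L^2$ norms of the same order. The Paley–Zygmund inequality and Kolmogorov's zero–one law give
$$\sum_iA_i^j=\infty\quad\text{a.s., for every }j. \tag{16}$$

Define a reference model as follows. Sample $A=(A_i)_{i\ge1}$ as in (11). Given $A$, let $\mathcal B_i$ be independent planted processes, started from $\bullet$ at time $-A_i$, run until time $0$, and conditioned to be finite then. Let $R_i$ be the final shape of $\mathcal B_i$. For $t<0$, form $T^*(t)$ by joining a central vertex to the roots of those $\mathcal B_i(t)$ already born. Put
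$$X^*=\limsup_{t\uparrow0}h(T^*(t)).$$
Each branch is a.s. constant near time $0$. So for every $N$, $X^*$ is a function of the multiset $\{R_1,\dots,R_N\}$ and of $(A_i,\mathcal B_i)_{i>N}$.

Condition on $A$. Fix $d$ and a finite planted tree $R\ne\bullet$. For large $i$,
$$\mathbb P(R_i=R\mid A)\ge C^{-1}A_i^{|R|-1},$$
while $\mathbb P(R_i=\bullet\mid A)\to1$. Reveal the set $I=\{i>d:R_i\in\{R,\bullet\}\}$ and the shapes $R_i$ for the other $i>d$. The number of $i\in I\cap[1,N]$ with $R_i=R$ is then a sum of independent Bernoulli variables. By (16) its variance tends to infinity a.s.

Such a sum is unimodal. Its total variation distance from its translate by $1$ therefore equals its largest atom, which tends to $0$. Letting $N\to\infty$, we see that changing one of $R_1,\dots,R_d$ from $R$ to $\bullet$ does not change the conditional law of $X^*$.

Thus, given $A$, the variable $X^*$ is independent of $(\mathcal B_1,\dots,\mathcal B_d)$ for every $d$. It is therefore a.s. a function of $A$. This function equals $\mathbb E[X^*\mid A,\,R_1=\dots=R_d=\bullet]$, which depends only on $(E_l)_{l>d}$. By the zero–one law, $X^*$ is a.s. a constant $h_0$. This remains true for any prescribed $R_1,\dots,R_d$, since every choice has positive conditional probability.

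Return to the process from an arbitrary seed $S$. Let $y$ be a potential vertex, with degree $d$ when it first appears. Restrict to the event that $y$ is the hub, and translate $\eta_y$ to $0$. The law of $(A_i,\mathcal B_i)_{i>d}$ on this event is dominated by the reference law. The first $d$ branches at $y$ have finite final shapes. Hence $\limsup_n h(T_n)=h_0$ a.s. on this event.

There are countably many $y$, and a hub exists a.s. So the bounded martingale $h(T_n)$ converges to $h_0$, and $h(S)=h_0$ for every $S$. This proves the first assertion.

### 5.2 The logarithmic example

Let $f(k)=kg(k)$ with $g(k)=\log^\beta(k+1)$ and $\beta>1$. Then $a_k\sim(\log k)^{1-\beta}/(\beta-1)$, so (b) fails. We verify that a hub exists by a first-moment argument of the kind used in [7, 10].

The *index* of a non-seed vertex is the degree its parent reaches at its birth. Call the vertex *fast* if its subtree explodes before $\eta_{\rm parent}$.

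Suppose there is no hub. If the subtree of $y$ explodes at $\zeta<\eta_y$, then so does the subtree of one of its children, and that child is fast. So there is an infinite line of descent of fast vertices, all born before $\zeta$.

Let $\mathcal P_k$ consist of the seed and the vertices whose line of descent uses only indices at most $k$. It grows at rate at most $2g(k)$ times its size, so its mean size at time $t$ is at most $|S|e^{2g(k)t}$. Hence the indices along the infinite line are unbounded. Looking at record indices, we find infinitely many $k$ for which $\mathcal P_k$ has a fast vertex of index $k$ born before $\zeta$.

Being fast is independent of the birth time. For index $k$ it has probability $\mathbb P(\zeta_\bullet<A_k)$, where $\zeta_\bullet$ is an independent planted explosion time. By the Borel–Cantelli lemma, it suffices to show that
$$\sum_ke^{2g(k)t}\,\mathbb P(\zeta_\bullet<A_k)<\infty\qquad\text{for every }t. \tag{17}$$

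A planted tree with $n$ vertices has total rate at most $2f(n)$. So $\zeta_\bullet\succeq A_j/2$ for every $j$. Take $j=\lceil k^\epsilon\rceil$, with $\epsilon>0$ so small that $a_j\ge12a_k$ for large $k$. For large $k$ we have $j/f(l)\le1/2$ whenever $l\ge j$. Therefore
$$\mathbb P(\zeta_\bullet<A_k)\le\mathbb Ee^{-jA_j/2}\;\mathbb Ee^{jA_k}\le e^{-ja_j/4+2ja_k}\le e^{-k^\epsilon a_k}.$$
This proves (17) and completes the proof of Theorem 2. ∎
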